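\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={5.8in,8.6in}]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\pc}{p_c^{\mathrm{site}}}

\begin{document}

\title{Test functions and a short proof of coexistence\\
in competing first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Finn and Stauffer on first passage
percolation in a hostile environment. In this model a process $FPP_1$ grows
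at rate $1$ from the origin of $\Z^d$, $d\ge2$, against a process
$FPP_\lambda$ that grows at rate $\lambda$ from each random seed that has been
reached. The theorem says that if the non-seed sites are supercritical and
$\lambda$ is small, then with positive probability $FPP_1$ takes a positive
density of sites. It implies coexistence for $d\ge3$. Our proof looks at the
dynamics only near a site that minimises the sum of the occupation time and a
test function. One explicit modification of the test function then takes the
place of the multi-scale analysis of the dynamics. The argument also shows
that, as $\lambda\to0$, the survival probability and the density of $FPP_1$
approach those of the cluster of non-seeds containing the origin.
\end{abstract}

\section{Introduction}

This paper concerns two random growth processes that compete for the sites of
$\Z^d$, and the question of whether the faster one can keep growing when its
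own progress keeps waking up the slower one. Whether a given site is won or
lost depends on the whole history of the competition, and the dependence is
not monotone. Finn and Stauffer~\cite{FS} overcame this with a method they
call multi-scale analysis with non-equilibrium feedback. We reprove their main
theorem by a minimum principle. We begin with the model and the statement,
and then compare our argument with the earlier ones.

\subsection{First passage percolation in a hostile environment (FPPHE)}

The model is due to Sidoravicius and Stauffer~\cite{SS}. Each site other than
the origin $o$ is a \emph{seed} with probability $p\in(0,1)$, independently.
The process $FPP_1$ starts at $o$ and spreads to unoccupied neighbours at
rate $1$. A seed does nothing until one of the two processes tries to enter
it. At that moment it joins $FPP_\lambda$, which spreads to unoccupied
neighbours at rate $\lambda>0$. Sites never change hands. A process
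\emph{survives} if the sites it eventually occupies contain an infinite
connected set, and there is \emph{coexistence} if both survive.

Let $\pc$ be the threshold for site percolation on $\Z^d$, and let $\theta$ be
the probability that $o$ lies in an infinite cluster of site percolation with
parameter $1-p$. Since $FPP_1$ never enters a seed, it cannot survive if
$p>1-\pc$. If $p<1-\pc$, then $\theta>0$.

\subsection{Results for FPPHE}

The following is \cite[Theorem 1.1]{FS}, with the probability and the density
made explicit. Let $\mathcal R$ be the set of sites eventually occupied by
$FPP_1$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $p<1-\pc$ and $\varepsilon\in(0,\theta)$. There is
$\tilde\lambda=\tilde\lambda(d,p,\varepsilon)>0$ such that for every
$\lambda\in(0,\tilde\lambda)$,
\[
\mathbb P\left(\liminf_{n\to\infty}
\frac{\#(\mathcal R\cap[-n,n]^d)}{(2n+1)^d}\ge\theta-\varepsilon\right)
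\ge\frac{\theta-\varepsilon}{1-p}.
\]
\end{theorem}

Both bounds are optimal up to $\varepsilon$. Indeed, $\mathcal R$ lies in the
cluster of non-seeds containing $o$, which is infinite with probability
$\theta/(1-p)$ and has density at most $\theta$. For $d\ge3$ we have $\pc<1/2$
by~\cite{CR}, and coexistence follows as in~\cite{FS}.

\begin{corollary}\label{cor:main}
Let $d\ge3$ and $p\in(\pc,1-\pc)$. For all sufficiently small $\lambda$, there
is a positive probability that both processes survive and each takes a
positive density of sites.
\end{corollary}

In \cite[Corollary 1.2]{FS} the lower endpoint $\pc$ is replaced by the
percolation threshold of the seeds together with the sites they enclose. That
deduction uses only the statement of Theorem~\ref{thm:main}, so it applies
unchanged.

\subsection{The method of test functions}

Let $\tau(x)$ be the time at which $x$ is occupied. To show that a typical
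site $v$ of the infinite cluster of non-seeds goes to $FPP_1$, we assume that
it does not. We then minimise $\tau+\psi$, in suitable units of time, where
$\psi$ is a Lipschitz function that has a direction of steep descent at every
site except $v$.

A minimiser $x$ must be a site where the environment is atypical. To see why,
note that the Lipschitz bound prevents any site near $x$ from being occupied
long before $x$, so $FPP_\lambda$ has had no time to move there. In a typical
environment $FPP_1$ would then be free to run downhill for $\psi$, and would
find a smaller value of $\tau+\psi$.

Next we alter $\psi$ in an annulus around $x$ so that the minimum moves into
that annulus. This exhibits a second atypical site. Iterating, we find that
$x$ belongs to a pair of atypical sites, to a pair of such pairs, and so on
without end. Almost surely there is no such site.

\subsection{Known results and related methods}

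Sidoravicius and Stauffer~\cite{SS} proved that $FPP_1$ can survive when
$\lambda<1$ is fixed and $p$ is small. They show, scale by scale, that $FPP_1$
encapsulates the growth coming from isolated groups of seeds. Finn and
Stauffer~\cite{FS} reached every $p<1-\pc$ by taking $\lambda$ small instead.
They label boxes according to how the process enters them, trace unfavourable
labels back through parents and progenitors, and carry five interdependent
properties through an induction on the scale.

The simplest earlier treatment of this mechanism that we know is the
encapsulation theorem of Dauvergne and Sly~\cite[Section 2]{DS}, which has
since been applied in~\cite{FS2,DS2,SA}. It concerns a variant of FPPHE with
sparse seeds and bounded passage times, so it does not by itself give
Theorem~\ref{thm:main}. Its proof uses processes run in subdomains from
boundary sources, and two-sided bounds on the lengths of paths that avoid, or
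cut through, the filled-in obstacles of all smaller scales.

Our proof still has scales, but it has a single induction hypothesis, and no
path in it has to avoid obstacles of smaller scales. It builds no
coarse-grained process and does not show that any region is encapsulated. From
percolation theory it needs only the standard Fact~\ref{fact:perc}, and not
the estimates on chemical distances and cluster densities used in~\cite{FS}.

Several ingredients are borrowed. Our good sites are a reduced form of the
good boxes of~\cite{FS}, and Lemma~\ref{lem:base} uses the observation
from~\cite{FS} that $FPP_1$ can fill the large cluster of a good box before
$FPP_\lambda$ crosses one edge. The sets $B_k$ of Section~\ref{sec:higher}
follow the construction in~\cite{DS}, and similar decompositions of sparse
noise appear in~\cite{Gacs,DRS}. The detour around a cube in
Lemma~\ref{lem:modify} is what remains of the encapsulation idea of~\cite{SS}.
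Studying a function through the test functions that touch it, and perturbing
those test functions, is standard for viscosity solutions~\cite{CIL,Evans},
though we use no result from that theory. What we believe to be new is the use
of test functions for competing growth, and the induction this allows in
Section~\ref{sec:test}.

\subsection{Outline of paper}

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:static} deals
with the environment alone. It defines \emph{clear} sites and shows that they
are abundant. Section~\ref{sec:test} is deterministic, and shows that if the
origin is clear then $FPP_1$ takes every clear site. Section~\ref{sec:proof}
combines the two, and Section~\ref{sec:end} contains some remarks.

\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the $\ell^\infty$ norm, in which all distances and
diameters are measured, and $\Lambda(x,r)=\{z\in\Z^d:|z-x|\le r\}$. Edges,
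neighbours and paths refer to the nearest-neighbour lattice. A site is
\emph{open} if it is not a seed. A \emph{cluster of a box} is a connected
component of the set of open sites in that box.

Under a product measure $\PP$, let every site, including $o$, be a seed with
probability $p$, and let every edge $e$ carry exponential variables $t_e$ and
$t_e^\lambda$ of rates $1$ and $\lambda$. This measure is translation
invariant, and the environment of FPPHE has law
$\mathbb P=\PP(\,\cdot\mid o\text{ is open})$.

Following~\cite{DS}, we call the sites of $FPP_1$ \emph{red} and those of
$FPP_\lambda$ \emph{blue}. The origin is red and $\tau(o)=0$. A site $u$
occupied at time $\tau(u)$ makes an \emph{attempt} on each neighbour $z$, at
time $\tau(u)+t_{uz}$ if $u$ is red and at time $\tau(u)+t^\lambda_{uz}$ if
$u$ is blue. A site $z\ne o$ is occupied at the time $\tau(z)$ of the first
attempt on it. It becomes blue if it is a seed, and otherwise takes the colour
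of the site that made this attempt. Almost surely there are no ties, every
$\tau(z)$ is finite, and only finitely many sites are occupied in bounded time
(compare with first passage percolation of rate $1+\lambda$). Following first
attempts backwards gives the next statement.

\begin{fact}\label{fact:path}
From every site $x$ there is a path to $o$ along which $\tau$ strictly
decreases. If $x$ is red, this path is open.
\end{fact}

We also use the uniqueness of the large cluster of a box in supercritical
percolation. See Penrose and Pisztora~\cite[Theorem 5]{PP} and
Pisztora~\cite[Theorem 3.1]{Pisztora}, or \cite[Section 7.4]{Grimmett} for a
textbook account in the bond setting.

\begin{fact}\label{fact:perc}
Let $d\ge2$, $1-p>\pc$ and $\alpha\in(0,1]$. There is $c>0$ such that for all
large $n$, with $\PP$-probability at least $1-e^{-cn}$, the box $\Lambda(o,n)$
has exactly one cluster of diameter at least $\alpha n$.
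\end{fact}

\section{Standard analysis of the environment}\label{sec:static}

\subsection{Good sites}

Let $L\ge2$ be an integer and let $M>0$. Both will be chosen in
Lemma~\ref{lem:clear}. Put $N=27L$, and let $E(x)$ be the set of edges with at
least one endpoint in $\Lambda(x,N)$.

\begin{definition}[Good site]
A site $x$ is \emph{good} if the following hold, and \emph{bad} otherwise.
\begin{itemize}
\item[(G1)] The box $\Lambda(x,N)$ has exactly one cluster $K(x)$ of diameter
at least $L$, and $K(x)$ meets $\Lambda(w,L)$ for every $w\in\Lambda(x,26L)$.
\item[(G2)] $\sum_{e\in E(x)}t_e\le M$.
\item[(G3)] $t_e^\lambda>30MN$ for every $e\in E(x)$.
\end{itemize}
\end{definition}

Condition (G1) holds if $\Lambda(x,N)$, and each of the boxes $\Lambda(w,L)$
inside it, has exactly one cluster of diameter at least $L$. So by
Fact~\ref{fact:perc} and a union bound, there is $c=c(d,p)>0$ such that for
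all large $L$,
\begin{equation}\label{eq:bad}
\PP(o\text{ is bad})\le e^{-cL}+\#E(o)\left(\frac1M+30MN\lambda\right).
\end{equation}
Here we used Markov's inequality for (G2), and
$\PP(t_e^\lambda\le s)\le\lambda s$ for (G3).

\subsection{Bad sites at higher scales}\label{sec:higher}

For $k\ge0$ set
\[
m_k=100\cdot2^k,\qquad r_0=4N,\qquad r_{k+1}=3m_k^2r_k,
\]
and consider the annuli
\[
A_k(x)=\{z\in\Z^d: r_k<|z-x|\le m_k^2r_k\}.
\]
Let $B_0$ be the set of bad sites, and let
\[
B_{k+1}=\{x\in B_k: A_k(x)\cap B_k\ne\emptyset\}.
\]

\begin{definition}[Clear site]
A site $v$ is \emph{clear} if it lies in an infinite open cluster and
$\Lambda(v,m_kr_k)\cap B_k=\emptyset$ for every $k\ge0$.
\end{definition}

\begin{lemma}\label{lem:clear}
Let $d\ge2$, $p<1-\pc$ and $\varepsilon>0$. There are $L$, $M$ and
$\tilde\lambda>0$ such that $\PP(o\text{ is clear})\ge\theta-\varepsilon$ for
every $\lambda\in(0,\tilde\lambda)$.
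\end{lemma}

\begin{proof}
The event $\{x\in B_k\}$ depends only on the sites and edges inside
$\Lambda(x,r_k/2)$. This follows by induction from $N+1\le r_0/2$ and
$m_k^2r_k+r_k/2\le r_{k+1}/2$. Hence $\{o\in B_k\}$ and $\{z\in B_k\}$ are
independent for each $z\in A_k(o)$, and
\[
\PP(o\in B_{k+1})\le r_{k+1}^d\,\PP(o\in B_k)^2 .
\]
With $s_k=r_{k+1}^d\,\PP(o\in B_k)$ and $C=(3\cdot10^4)^d$, this reads
\[
s_{k+1}\le(3m_{k+1}^2)^d s_k^2=C\,4^{d(k+1)}s_k^2 .
\]
Let $\delta=\min\{\varepsilon/2,\,16^{-d}/C\}$. We have
$s_0=C(108L)^d\,\PP(o\text{ is bad})$. By~\eqref{eq:bad} we can choose $L$
large, then $M$ large, and then $\tilde\lambda$ small, so that $s_0\le\delta$
for all $\lambda<\tilde\lambda$. It follows that $s_k\le\delta4^{-dk}$ for all
$k$, since this bound for $s_k$ gives
$s_{k+1}\le(16^dC\delta)\,\delta4^{-d(k+1)}$. Finally, $\Lambda(o,m_kr_k)$ has
at most $r_{k+1}^d$ sites, so
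\[
\PP(o\text{ is clear})\ge\theta-\sum_{k\ge0}s_k\ge\theta-2\delta
\ge\theta-\varepsilon.\qedhere
\]
\end{proof}

\section{Analysis of the dynamics with test functions}\label{sec:test}

In this section we fix an environment in which the process is well defined as
in Section~\ref{sec:prelim}, and prove the following.

\begin{proposition}\label{prop:red}
If $o$ and $v$ are clear, then $v$ is red.
\end{proposition}

\subsection{Test functions and contact sites}

Fix a site $v$, and for $k\ge0$ let
\[
a_k=2-2^{-k},\qquad b_k=24+2^{-k}.
\]

\begin{definition}[Test function, contact site]
Let $\Psi_k$ be the set of functions $\psi:\Z^d\to\mathbb R$ that tend to
$+\infty$ at infinity and satisfy the following.
\begin{itemize}
\item[(T1)] $|\psi(z)-\psi(z')|\le b_k|z-z'|$ for all $z,z'$.
\item[(T2)] For every $z\ne v$ there is $z'$ with $|z'-z|=1$ and
$\psi(z')\le\psi(z)-a_k$.
\end{itemize}
A \emph{contact site} of $\psi$ is a site at which $\tau/M+\psi$ attains its
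minimum over $\Z^d$.
\end{definition}

Contact sites exist because $\tau\ge0$ and $\psi\to+\infty$. Note that
$\Psi_{k+1}\subset\Psi_k$, and that $z\mapsto2|z-v|$ belongs to every
$\Psi_k$. If $\psi\in\Psi_k$ and $R\le|x-v|$ is a positive integer, then
applying (T2) $R$ times, starting from $x$, gives
\begin{equation}\label{eq:descent}
\psi(w)\le\psi(x)-a_kR\quad\text{for some }w\in\Lambda(x,R).
\end{equation}

\subsection{Contact sites at scale 0}

The next lemma is the only place where the speeds of the two processes are
compared.

\begin{lemma}\label{lem:base}
Suppose that $o$ and $v$ lie in infinite open clusters and that $v$ is blue.
Then every contact site of every $\psi\in\Psi_0$ is bad.
\end{lemma}

\begin{proof}
Suppose that $x$ is a good contact site, and recall that $a_0=1$ and $b_0=25$.
Minimality and (T1) give $\tau(u)\ge\tau(x)-25M(N+1)$ for all
$u\in\Lambda(x,N+1)$. Since $30N-25(N+1)\ge1$, condition (G3) shows that
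\begin{equation}\label{eq:frozen}
\text{no blue site makes an attempt on $\Lambda(x,N)$ at or before time }
\tau(x)+M.
\end{equation}
In particular there is a red site $y\in\Lambda(x,1)$ with
$\tau(y)\le\tau(x)$. Take $y=o$ if $x=o$, and otherwise take the site that
made the first attempt on $x$.

A site of $\Lambda(x,26L)$ that lies in an infinite open cluster is joined to
the boundary of $\Lambda(x,N)$ by an open path inside that box. This path has
diameter at least $L$, so the site belongs to $K(x)$ by (G1). By
Fact~\ref{fact:path}, this applies to $y$.

Consider a self-avoiding path in $K(x)$ starting at $y$. We claim that each of
its sites is red, and is occupied no later than $\tau(y)$ plus the sum of the
$t_e$ along the path up to that site. By (G2), all these times are at most
$\tau(x)+M$. If the claim holds for one site, then that site makes an attempt
on the next one by the stated time. The next site is therefore occupied by
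then, and it is red by~\eqref{eq:frozen} because it is open. This proves the
claim. Thus every $z\in K(x)$ is red and has $\tau(z)\le\tau(x)+M$.

As $v$ is blue, it is not in $K(x)$, and so $|x-v|>26L$.
By~\eqref{eq:descent} there is $w\in\Lambda(x,26L)$ with
$\psi(w)\le\psi(x)-26L$. By (G1) there is $z\in K(x)\cap\Lambda(w,L)$, and by
(T1) it satisfies $\psi(z)\le\psi(x)-L$. Since $L\ge2$,
\[
\frac{\tau(z)}M+\psi(z)\le\frac{\tau(x)}M+1+\psi(x)-L
<\frac{\tau(x)}M+\psi(x),
\]
which contradicts the choice of $x$.
\end{proof}

\subsection{Modifying a test function in an annulus}

The following lemma does not involve the process. In its proof we dig a
channel into the graph of $\psi$. The channel starts at $y$ at height
$\psi(x)$, goes around $x$, and then runs outwards to a site where $\psi$ is
low. It slopes slightly less than $\psi$ does, which makes up for the detour.
Its walls are slightly steeper than $\psi$, which keeps the change local.

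\begin{lemma}\label{lem:modify}
Let $k\ge0$ and $\psi\in\Psi_{k+1}$. Let $x,y$ be sites with
$|x-v|\ge m_kr_k$ and $|y-x|=4r_k$. Then there is $\varphi\in\Psi_k$ such that
$\varphi(y)\le\psi(x)$ and $\varphi=\psi$ outside $A_k(x)$.
\end{lemma}

\begin{proof}
By translating and subtracting a constant, we may assume that $x=0$ and
$\psi(x)=0$. Write $a,b,m,r$ for $a_k,b_k,m_k,r_k$, and put $R=mr$ and
$\eta=2^{-k-1}=50/m$. Then $a_{k+1}=a+\eta\le2$ and $b_{k+1}=b-\eta$, so
\begin{equation}\label{eq:lip}
|\psi(z)|\le(b-\eta)|z|\quad\text{for all }z.
\end{equation}
By~\eqref{eq:descent} there is $w$ with $|w|\le R$ and
$\psi(w)\le-(a+\eta)R$. By~\eqref{eq:lip}, $|w|\ge R/25\ge4r$.

\smallskip
\emph{The channel.} For $4r\le j\le|w|$, let $w^{(j)}$ be obtained by
truncating each coordinate of $w$ to $[-j,j]$, so that $|w^{(j)}|=j$. Both $y$
and $w^{(4r)}$ lie on the surface $\{z:|z|=4r\}$ of a cube. As $d\ge2$, any
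two faces of this cube either meet or both meet a third face. Two sites of one
face can be joined within it by at most $8r$ steps of $\ell^\infty$-length
one. So we can walk on the surface from $y$ to $w^{(4r)}$ in at most $24r$
such steps, and then follow the sites $w^{(j)}$ out to $w$. This gives a
sequence $y=\gamma_0,\gamma_1,\dots,\gamma_n=w$ with
\[
|\gamma_{i+1}-\gamma_i|=1,\qquad 4r\le|\gamma_i|\le R,\qquad
i\le|\gamma_i|+20r\le6|\gamma_i|.
\]
Since $a\le2$ and $\eta R=50r$, we get
\begin{equation}\label{eq:end}
an\le aR+40r\le(a+\eta)R\le-\psi(w).
\end{equation}
Define
\[
g(z)=\min_{0\le i\le n}\bigl(b|z-\gamma_i|-ai\bigr),\qquad
\varphi=\min\{\psi,g\}.
\]
Taking $i=0$ shows that $\varphi(y)\le0=\psi(x)$.

\smallskip
\emph{We have $\varphi=\psi$ outside $A_k(x)$.} If $|z|\le r$, then, as
$6a\le12\le b/2$, for every $i$ we have
\[
b|z-\gamma_i|-ai\ge(b-6a)|\gamma_i|-br\ge2br-br\ge\psi(z).
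\]
If $|z|>m^2r=mR$, then $\eta|z|\ge50R$, while $bR+an\le27R$
by~\eqref{eq:end}. So for every $i$,
\[
b|z-\gamma_i|-ai\ge b|z|-bR-an\ge(b-\eta)|z|\ge\psi(z).
\]
In both cases $g(z)\ge\psi(z)$.

\smallskip
\emph{We have $\varphi\in\Psi_k$.} The function $\varphi$ is a minimum of
finitely many $b$-Lipschitz functions that tend to $+\infty$, so only (T2)
needs checking. Let $z\ne v$. If $\varphi(z)=\psi(z)$, then the site $z'$
given by (T2) for $\psi$ also works for $\varphi$, because $\varphi\le\psi$.
Otherwise, for some $i$,
\[
\varphi(z)=b|z-\gamma_i|-ai<\psi(z).
\]
If $z\ne\gamma_i$, choose $z'$ with $|z'-z|=1$ and
$|z'-\gamma_i|=|z-\gamma_i|-1$. Then
$\varphi(z')\le\varphi(z)-b\le\varphi(z)-a$. If $z=\gamma_i$, then $i<n$,
since $-an<\psi(w)$ would contradict~\eqref{eq:end}. In this case
$z'=\gamma_{i+1}$ satisfies $\varphi(z')\le-a(i+1)=\varphi(z)-a$.
\end{proof}

\subsection{Contact sites at higher scales}

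\begin{proof}[Proof of Proposition~\ref{prop:red}]
Suppose that $o$ and $v$ are clear and that $v$ is blue. We prove by induction
on $k$ that
\begin{equation}\label{eq:H}
\text{every contact site of every $\psi\in\Psi_k$ belongs to $B_k$.}
\end{equation}
The case $k=0$ is Lemma~\ref{lem:base}.

Assume~\eqref{eq:H} for $k$, and let $x$ be a contact site of some
$\psi\in\Psi_{k+1}$. Since $\Psi_{k+1}\subset\Psi_k$, we have $x\in B_k$. The
clear sites $o$ and $v$ are therefore at distance more than $m_kr_k$ from $x$.
In particular, the path from $x$ to $o$ in Fact~\ref{fact:path} contains a
site $y$ with $|y-x|=4r_k$ and $\tau(y)<\tau(x)$. Take $\varphi\in\Psi_k$ from
Lemma~\ref{lem:modify}, and let $x'$ be a contact site of $\varphi$. Then
\[
\frac{\tau(x')}M+\varphi(x')\le\frac{\tau(y)}M+\varphi(y)
<\frac{\tau(x)}M+\psi(x)\le\frac{\tau(x')}M+\psi(x').
\]
So $\varphi(x')\ne\psi(x')$, which forces $x'\in A_k(x)$. Also $x'\in B_k$,
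by~\eqref{eq:H} applied to $\varphi$. Hence $x\in B_{k+1}$, and the induction
is complete.

Now let $x$ be a contact site of $z\mapsto2|z-v|$. By~\eqref{eq:H}, it belongs
to every $B_k$. As $o$ is clear, this gives $|x|>m_kr_k$ for every $k$, which
is impossible.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L$, $M$ and $\tilde\lambda$ from Lemma~\ref{lem:clear}, and let
$\lambda<\tilde\lambda$. The events $\{v\text{ is clear}\}$, $v\in\Z^d$, are
the translates of a single event in an i.i.d.\ environment. By the ergodic
theorem for $\Z^d$-actions, the proportion of clear sites in $[-n,n]^d$
converges to $\PP(o\text{ is clear})\ge\theta-\varepsilon$. This holds
$\PP$-almost surely, and hence $\mathbb P$-almost surely. Clear sites are
open, so
\[
\mathbb P(o\text{ is clear})=\frac{\PP(o\text{ is clear})}{1-p}
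\ge\frac{\theta-\varepsilon}{1-p}.
\]
On this event $\mathcal R$ contains every clear site, by
Proposition~\ref{prop:red}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Every site is eventually occupied, so every seed becomes blue. Almost surely
the seeds have density $p$ and, as $p>\pc$, contain an infinite connected set.
The set $\mathcal R$ is connected by construction. By Theorem~\ref{thm:main}
with $\varepsilon=\theta/2$, it has positive lower density with positive
probability.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:end}

Once the process has been constructed, the exponential distribution enters
only in~\eqref{eq:bad}. There it is enough that (G2) becomes likely as
$M\to\infty$, and that (G3) becomes likely as $\lambda\to0$. So
Theorem~\ref{thm:main} also holds when $t_e$ and $\lambda t^\lambda_e$ have
any fixed continuous distributions on $(0,\infty)$, with no moment assumption.

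FPPHE is not monotone in general (see~\cite{CS}), but our sufficient condition
is monotone in $\lambda$. If $L$, $M$, the seeds, and the variables $t_e$ and
$\lambda t_e^\lambda$ are held fixed, then the set of clear sites can only
grow as $\lambda$ decreases. Thus, with positive probability, one set of
positive density is red for all sufficiently small $\lambda$ at once.

We have not treated the second theorem of Finn and
Stauffer~\cite[Theorem 1.3]{FS}, which shows under a further condition on $p$
that $FPP_1$ can survive while $FPP_\lambda$ does not. Nor do we recover the
theorem of~\cite{SS}, since Lemmas~\ref{lem:base} and~\ref{lem:modify} both
need a large ratio between the two speeds.

\begin{question}
Can test functions adapted to the limit shape of first passage percolation
give a similarly short proof that $FPP_1$ can survive for every $\lambda<1$
when $p$ is small?
\end{question}

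\end{document}
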